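# Critical Klein–Gordon–Maxwell systems on closed manifolds without a smallness condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druet and Hebey proved existence and a priori bounds for the critical electrostatic Klein–Gordon–Maxwell system on a closed 3-manifold when the mass potential, balanced by the phase, lies below the potential of the conformal Laplacian. We remove this hypothesis. Positive solutions exist for every potential and every admissible phase, on every closed manifold of dimension $n\ge3$. In dimension three, the a priori bounds hold away from an explicitly defined compact set of phases. This set has Hausdorff dimension zero, and it is finite for analytic data.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$, with scalar curvature $S_g$ and distance $d$. Put $\Delta_g=-\operatorname{div}\nabla$, $p=\frac{2n}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$. Given $a\in C^\infty(M)$, $q>0$, $\lambda\ge0$ and a phase $\omega\in\mathbb R$, consider

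$$
\begin{cases}\Delta_gu+au=u^{p-1}+\omega^2(1-qv)^2u,\\ \Delta_gv+(\lambda+q^2u^2)v=qu^2.\end{cases}\tag{1}
$$

Let $t_*$ be the first eigenvalue of $L=\Delta_g+a$. If $a>0$, put $\omega_a=\sqrt{\min a}$, so that $\omega_a^2\le t_*$.

### Known results

For $n=3$, $a>0$ and $|\omega|<\omega_a$, Druet and Hebey [DH] proved that (1) has a positive solution if

$$
a\le k_0\lambda\omega^2+\tfrac18S_g\quad\text{on }M,\qquad\text{for some }k_0>0\text{ with }k_0\lambda<1.\tag{2}
$$

Under (2), with a strictness proviso on the conformal sphere, they also obtained uniform $C^{2,\theta}$ bounds for all phases $\omega'$ with $|\omega|\le|\omega'|<\omega_a$. Their subcritical results are already unconditional.

For constant $a$, mountain-pass solutions were found by Hebey and Truong [HT] when $n=4$ and $a-\omega^2<S_g/6$ somewhere, and by Thizy [T] when $n\ge5$ and $a<c_nS_g$ somewhere. (For constant $a$ there are also constant solutions.) Further bounds for $n=4$ are in [DHV], and a magnetostatic extension is in [HTh]. Hebey and Wei [HW] constructed multi-spike blow-up at certain phases on the round $S^3$, so a priori bounds cannot hold for all phases in general.

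When $\lambda\omega=0$, the system reduces to $Lu=u^{p-1}$. This equation has a positive solution whenever $t_*>0$. That was proved by Bahri and Brezis [BB] for $n\le5$, and recently by Chen and Ma [CM] for $n\ge6$. I know of no such result for the coupled system.

### New results

**Theorem A.** *Let $n\ge3$, $a\in C^\infty(M)$, $q>0$ and $\lambda\ge0$. For every $\omega$ with $\omega^2<t_*$, system (1) has a smooth solution with $u>0$ and $v>0$. In particular, this holds whenever $a>0$ and $|\omega|<\omega_a$.*

Now let $n=3$. For $t<t_*$, let $G_t$ be the Green function of $L-t$, and let
$$m_t(x)=\lim_{y\to x}\Big(G_t(x,y)-\frac1{4\pi d(x,y)}\Big)$$
be its mass. For distinct points $x_1,\dots,x_k$ and $\Lambda\in(0,\infty)^k$, put
$$
\mathcal F_t(x,\Lambda)=\sum_im_t(x_i)\Lambda_i^2+\sum_{i\ne j}G_t(x_i,x_j)\Lambda_i\Lambda_j .
$$
Let $\mathcal R$ be the set of $t\in[0,t_*)$ such that $\mathcal F_t$ has a critical point $(x,\Lambda)$ for some $k\ge1$. It depends only on $(M,g,a)$.

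**Theorem B.** *Let $n=3$ and $a>0$.*

1. *The set $\mathcal R$ is a compact subset of $[0,t_*)$ of Hausdorff dimension zero. It is finite if $M$, $g$ and $a$ are real-analytic.*
2. *Let $q,\lambda>0$ and $\theta\in(0,1)$. Let $J\subset[-\omega_a,\omega_a]$ be closed, with $\omega^2\notin\mathcal R$ for all $\omega\in J$. Then there is $C$ such that $\|u\|_{C^{2,\theta}}+\|v\|_{C^{2,\theta}}\le C$ for all positive solutions of (1) with $\omega\in J$ and $|\omega|<\omega_a$.*

If $\lambda=0$, then $v\equiv1/q$ and $u$ solves the equation of phase $0$. In that case the bound holds for all phases as soon as $0\notin\mathcal R$.

Theorem B contains the critical bound of [DH]. Indeed, $t\in\mathcal R$ forces $m_t\le0$ somewhere, whereas (2) and its proviso give $m_t>0$ for the relevant $t$ by [DH, Lemma 6.3]. By [HW], an exceptional set is unavoidable. I do not claim that blow-up occurs at every point of $\mathcal R$.

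### Methods and credit

For $n\le5$ we adapt the barycenter method of Bahri–Coron [BC] and [BB]. For $n\ge6$ we follow the strategy of [CM], which links configurations lying in a fibre of a map $M\to\mathbb R^{n-1}$ with functions having equal local masses.

The coupling causes two difficulties. First, the reduced functional is not homogeneous, so we work without a Nehari manifold. Second, the lower bound needed for the linking does not follow from the scalar one when $a-\omega^2\le c_nS_g<a$. We prove it in Lemma 7 by a two-level truncation, which needs no expansion around bubbles.

For Theorem B we combine the blow-up estimates of [DH] with a translation Pohozaev identity and Sard's theorem. For scalar equations on Euclidean domains, the analogous balancing conditions appear in [BLR, KL].

## 2. The variational setting

If $\lambda=0$, a solution $u$ of the first equation with phase $0$ gives the solution $(u,1/q)$ for every phase. So we assume $\lambda>0$ in the proof of Theorem A.

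Write $\|u\|^2=\int(|\nabla u|^2+au^2)$, an equivalent norm on $H^1$, and $\|\cdot\|_s$ for the $L^s$ norm. Let $A^{2/n}\|u\|_p^2\le\|\nabla u\|_2^2$ be the sharp Sobolev inequality in $\mathbb R^n$, and put $\beta=A/n$.

We use the reduction of Benci and Fortunato [BF]; see [T] for high dimensions. Define
$$
\Psi(u)=\min_{v\in H^1\cap L^\infty}\int\big(|\nabla v|^2+\lambda v^2+(1-qv)^2u^2\big).\tag{3}
$$
By truncation and strict convexity there is a unique minimizer $v_u$. It satisfies $0\le v_u\le1/q$ and solves the second equation of (1) against bounded $H^1$ test functions. Subtracting two such equations gives $\|v_u-v_{u'}\|_{H^1}^2\le C\|u^2-u'^2\|_1$. Using each minimizer as a competitor for the other gives
$$
\int(1-qv_{u'})^2(u'^2-u^2)\le\Psi(u')-\Psi(u)\le\int(1-qv_u)^2(u'^2-u^2).
$$
Hence $\Psi$ is $C^1$, with $\Psi'(u)\phi=2\int(1-qv_u)^2u\phi$. Also $0<\Psi(u)\le\|u\|_2^2$ for $u\neq0$. Set
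$$
I(u)=\frac12\|u\|^2-\frac{\omega^2}2\Psi(u)-\frac1p\int u_+^p,\qquad I^c=\{I<c\}.
$$

A nonzero critical point $u$ is nonnegative: test with $u_-$ and use $\omega^2<t_*$. It solves $\Delta_gu+hu=u^{p-1}$ with $h$ bounded. By Trudinger's regularity argument, the maximum principle and bootstrapping, $(u,v_u)$ is a smooth positive solution of (1). Until the end of Section 5 we therefore assume, for a contradiction:

**(H)** *$I$ has no nonzero critical point.*

Let $\mathcal M$ be the space of finite nonnegative measures on $M$. We give it the norm $|\cdot|_*$ dual to $C^{0,1}(M)$, which metrizes weak convergence. The compact subset $P_k=\{\sum_{i=1}^k\delta_{x_i}:x_i\in M\}$ is the $k$-th symmetric product of $M$. Put $\nu(u)=A^{-1}|u|^p\,dv_g$.

**Lemma 1.** *If $I(u_j)\to c$ and $I'(u_j)\to0$, then $c=k\beta$ for an integer $k\ge0$, and $\operatorname{dist}(\nu(u_j),P_k)\to0$.*

*Proof.* Testing with $(u_j)_-$ gives $(u_j)_-\to0$ in $H^1$. Since
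$$I(u)-\tfrac12I'(u)u\ge\tfrac1n\|u_+\|_p^p-\tfrac{\omega^2}2\|u\|_2^2,$$
we get $\|u_j\|_p^p\le C+o(\|u_j\|)$. The bound on $I(u_j)$ then shows that $(u_j)$ is bounded. Every weak limit is a critical point, so $u_j\rightharpoonup0$ by (H). Thus $\Psi(u_j)\to0$ and $\Psi'(u_j)\to0$.

It follows that $(u_j)_+$ is a nonnegative, weakly null Palais–Smale sequence for $\frac12\|u\|^2-\frac1p\|u\|_p^p$. By Struwe's decomposition [DHR, Chapter 3], along a subsequence it is a sum of $k$ standard positive bubbles up to $o(1)$ in $H^1$, and $c=k\beta$. Each bubble contributes a unit atom to the limit of $\nu(u_j)$. The total mass tends to $nc/A=k$, so there is nothing else in the limit. ∎

Since $\omega^2<t_*$, we have $I(u)\ge C^{-1}\|u\|^2-C\|u\|^p$. The mountain pass lemma and Lemma 1 give:

$$\text{on every path from $0$ to a point of $I^0$, the maximum of $I$ is at least }\beta.\tag{4}$$

By Lemma 1 and the usual deformation lemma, the inclusion $I^c\subset I^{c'}$ is a homotopy equivalence whenever $[c,c']\cap\beta\mathbb Z=\emptyset$. Put $W_k=I^{(k+1/2)\beta}$ for $k\ge-1$.

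## 3. Test functions

Let $Y_k\subset\mathcal M$ be the closed, locally compact set of measures supported on at most $k$ points, with $Y_{-1}=\emptyset$. Then $O_k=Y_k\setminus Y_{k-1}$ is a connected manifold of dimension $(n+1)k$. We write its elements as $\sigma=\sum_{i=1}^kt_i\delta_{x_i}$, and put $\bar\sigma=\sum_i\delta_{x_i}\in P_k$.

Fix a smooth nondecreasing function $\chi$ that is the identity near $0$ and is constant beyond half the injectivity radius. For $x\in M$ and $0<\mu\le1$, put $d_x=d(x,\cdot)$ and
$$
B_{x,\mu}=\Big(\frac{\sqrt{n(n-2)}\,\mu}{\mu^2+\chi(d_x)^2}\Big)^{\frac{n-2}2},\qquad\varphi_{x,\mu}=L^{-1}\big(B_{x,\mu}^{p-1}\big),\qquad f_\mu(\sigma)=\int\varphi_{x,\mu}\,d\sigma(x).
$$

Let $\gamma=3/4$ if $n=3$, and $\gamma=7/4$ if $n\ge4$. In polar coordinates one finds $LB=B^{p-1}+O(B)$ and $\int B^p=A+O(\mu^2)$. The Green function of $L$ is comparable to $d^{2-n}$. Since $0<\gamma<\min(2,n-2)$, we have
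$$\int d(y,z)^{2-n}(\mu+d_x(z))^{2-n}\,dz\le C(\mu+d_x(y))^{2-n+\gamma}.$$
Hence, uniformly in $x$,
$$
|\varphi-B|\le C(\mu+d_x)^\gamma B,\qquad C^{-1}B\le\varphi\le CB,\qquad\|\varphi-B\|\to0\ \text{ as }\mu\to0.\tag{5}
$$
For the lower bound on $\varphi$, restrict the Green integral to the ball of radius $\mu$ about $x$.

Write $B_i$ and $\varphi_i$ for the functions centred at $x_i$. The following is a variant of an inequality in [BC].

**Lemma 2.** *Let $\sigma\in O_k$, $u=f_\mu(\sigma)$ and $\theta_i=t_i\varphi_i/u$. With $C_0$ independent of $k,\mu,\sigma$,*
$$
I(u)\le k\beta+C_0k\mu^\gamma-\frac1n\Theta,\qquad\Theta=\sum_i\int(1-\theta_i)B_i^p.
$$
*Moreover, $\Theta\ge\int\min(B_i^p,B_j^p)$ whenever $i\ne j$.*

*Proof.* Let $Q_i=B_i^{p-1}/\varphi_i$. Then $Lu=(\sum\theta_iQ_i)u$ and $\sum\theta_i=1$. By (5), $\int|Q_i^{n/2}-B_i^p|\le C\mu^\gamma$. Using $\Psi\ge0$, then Hölder's and Jensen's inequalities,
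$$
nI(u)\le\Big(\frac{\|u\|}{\|u\|_p}\Big)^n\le\int\Big(\sum_i\theta_iQ_i\Big)^{n/2}\le\sum_i\int\theta_iQ_i^{n/2}.
$$
This gives the first claim. The second follows from $\theta_i+\theta_j\le1$. ∎

Call $\mu$ *admissible for $k$* if $C_0k\mu^\gamma<\beta/2$. Then $f_\mu(Y_j)\subset W_j$ for all $j\le k$. If $\sigma\in Y_k$ has total mass $m$, then
$$
I(f_\mu(\sigma))\le Cm^2-C^{-1}(m/k)^p.\tag{6}
$$
So $f_\mu$ maps the complement of a compact subset of $Y_k$, independent of $\mu$, into $W_{-1}$.

We now define closed sets $Z_k\subset O_k$. If $n\le5$, let $Z_k=O_k$. If $n\ge6$, triangulate $M$ smoothly, send the vertices to points of $\mathbb R^{n-1}$ in general position, and extend affinely to $F:M\to\mathbb R^{n-1}$. Let $Z_k$ consist of the $\sigma\in O_k$ on whose support $F$ is constant. A fibre of $F$ meets each $n$-simplex in at most a segment. So, for large $k$, each $\sigma\in Z_k$ has two atoms at distance at most $C/k$.

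**Lemma 3.** *For every large $k$ there is an admissible $\mu$ with $f_\mu(Z_k)\subset W_{k-1}$.*

*Proof.* Take $\mu=k^{-s}$, where $1/\gamma<s<2/(n-2)$ if $n\le5$, and $1/\gamma<s<1$ if $n\ge6$. Then $k\mu^\gamma\to0$.

Let $n\le5$, and order the weights so that $t_1\ge\dots\ge t_k$. By (5), $\varphi_j\ge C^{-1}\mu^{n-2}\varphi_i$ on $M$ for all $i,j$. Hence $1-\theta_i\ge C^{-1}\min(1,(i-1)\mu^{n-2})$, and
$$\Theta\ge C^{-1}\min(k,k^2\mu^{n-2})\to\infty.$$

If $n\ge6$, two atoms are at distance $O(1/k)=o(\mu)$, so $\Theta\ge A-o(1)$. In both cases Lemma 2 gives the result. ∎

**Lemma 4.** *Fix $k\ge1$ and $\tau,\kappa\in(0,\frac12)$. There are $R,\varepsilon_0>0$ such that, for all small $\mu$, the set*
$$V=\{\sigma\in O_k:\ |t_i-1|<\tau\text{ for all }i,\ \ d(x_i,x_j)>R\mu\text{ for all }i\neq j\}$$
*satisfies*
$$
\Big|\nu(f_\mu(\sigma))-\sum_it_i^p\delta_{x_i}\Big|_*<\kappa\ \text{ on }\overline V,\qquad I\circ f_\mu<k\beta-\varepsilon_0\ \text{ on }Y_k\setminus V.
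$$

*Proof.* Suppose that $\mu\to0$, the weights are bounded, and all $d(x_i,x_j)/\mu\to\infty$. Then the bubbles decouple and tend to $0$ in $L^2$. By (5),
$$
\nu(f_\mu(\sigma))=\sum_it_i^p\delta_{x_i}+o(1),\qquad I(f_\mu(\sigma))=A\sum_i\Big(\frac{t_i^2}2-\frac{t_i^p}p\Big)+o(1).\tag{7}
$$
This gives the first claim for large $R$.

If the second fails, there are sequences $\mu\to0$ and $\sigma\in Y_k\setminus V$ with $\liminf I(f_\mu(\sigma))\ge k\beta$. The weights are bounded by (6). By Lemma 2, eventually $\sigma\in O_k$, and $\Theta\to0$. Hence $d(x_i,x_j)/\mu\to\infty$. Now (7) forces $t_i\to1$, so $\sigma\in V$, a contradiction. ∎

## 4. The topological argument, and dimensions 3, 4, 5

We use Alexander–Spanier cohomology with $\mathbb Z_2$ coefficients [Sp, Chapter 6]. For admissible $\mu$, the set $\Gamma=Y_k\setminus f_\mu^{-1}(W_{k-1})$ is a compact subset of $O_k$. We get a map
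$$
f^*:H^*(W_k,W_{k-1})\to H^*(O_k,O_k\setminus\Gamma)\to H_c^*(O_k),
$$
which by homotopy does not depend on the admissible $\mu$. Let $\mathcal I_k$ be its image. It has three properties.

* **(a)** $\mathcal I_0=H^0_c(O_0)=\mathbb Z_2$. Indeed, by (4), the indicator function of the component of $0$ in $W_0$ vanishes on $W_{-1}$.
* **(b)** The coboundary $\delta:H_c^*(O_{k-1})\to H_c^{*+1}(O_k)$ maps $\mathcal I_{k-1}$ into $\mathcal I_k$. Indeed, $f_\mu$ is a map of triples $(Y_k,Y_{k-1},Y_{k-2})\to(W_k,W_{k-1},W_{k-2})$ that sends a neighbourhood of infinity into $W_{-1}$.
* **(c)** For large $k$, every class in $\mathcal I_k$ restricts to zero in $H_c^*(Z_k)$. Indeed, $\Gamma\cap Z_k=\emptyset$ for the $\mu$ of Lemma 3.

The next lemma shows that $\mathcal I_k$ can be computed near the $k$-bubble configurations; compare [BC, CM]. Fix $k\ge1$ and put $c=k\beta$. Let $\mathcal N_r$ be the open $r$-neighbourhood of $P_k$ in $\mathcal M$, and let $N_r=\nu^{-1}(\mathcal N_r)\subset H^1$. Given $r>0$, we always take $\tau,\kappa$ in Lemma 4 so small that
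$$
|\sigma-\bar\sigma|_*<r\quad\text{and}\quad|\nu(f_\mu(\sigma))-\bar\sigma|_*<r\qquad\text{for }\sigma\in\overline V.\tag{8}
$$

**Lemma 5.** *Fix such $r,\tau,\kappa$. For all small $\varepsilon>0$, and then all small $\mu$, the space $\mathcal I_k$ consists exactly of the extensions by zero of the classes*
$$(f_\mu|_V)^*\zeta,\qquad\zeta\in H^*(N_{2r}\cap I^{c+\varepsilon},\,N_{2r}\cap I^{c-\varepsilon}).$$

*Proof.* Take $\varepsilon<\min(\varepsilon_0,\beta/2)$ and $C_0k\mu^\gamma<\varepsilon$. Then $f_\mu(V)\subset N_r\cap I^{c+\varepsilon}$, and $\{I\circ f_\mu\ge c-\varepsilon\}$ is a compact subset of $V$. So the stated classes are defined and have compact support. Inclusions identify both $H^*(W_k,W_{k-1})$ and $H^*(I^{c+\varepsilon},I^{c-\varepsilon})$ with $H^*(W_k,I^{c-\varepsilon})$. Hence every element of $\mathcal I_k$ has the stated form.

For the converse, note that $\nu$ is uniformly continuous on $L^p$-bounded sets. Choose $\rho>0$ such that the $3\rho$-neighbourhoods in $H^1$ of $N_{r/2}$ and $N_r$ lie in $N_r$ and $N_{2r}$ respectively. By Lemma 1, $\|I'\|$ is bounded below outside $N_{r/2}$ at levels near $c$. For small $\varepsilon$, the quantitative deformation lemma [W, Lemma 2.3] gives a homotopy $(\Phi_s)_{s\in[0,1]}$ from the identity that does not increase $I$, moves points by at most $\rho$, and satisfies
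$$\Phi_1(I^{c+\varepsilon}\setminus N_r)\subset I^{c-\varepsilon}.$$

Put $X_r=(N_r\cap I^{c+\varepsilon})\cup I^{c-\varepsilon}$. Then $\Phi_1(I^{c+\varepsilon})\subset X_{2r}$, and $\Phi_s(X_r)\subset X_{2r}$ for all $s$. By excision, regard $\zeta$ as a class in $H^*(X_{2r},I^{c-\varepsilon})$. The class $\Phi_1^*\zeta\in H^*(I^{c+\varepsilon},I^{c-\varepsilon})$ agrees with $\zeta$ on $(X_r,I^{c-\varepsilon})$. Since $f_\mu(Y_k)\subset X_r$, the two classes have the same pullback. ∎

**Proposition 6.** *For every $k\ge0$, $\mathcal I_k$ contains the generator $o_k$ of $H_c^{(n+1)k}(O_k)=\mathbb Z_2$.*

*Proof.* This is the Bahri–Coron induction in cohomological form.

*Step 1: $\mathcal I_k$ is stable under cup product with classes pulled back from $P_k$ by $\sigma\mapsto\bar\sigma$.* By tautness, a class $\xi\in H^*(P_k)$ extends to $\mathcal N_{2r}$ for some $r>0$. In Lemma 5, replace $\zeta$ by $\nu^*\xi\smile\zeta$. By (8), the maps $\nu\circ f_\mu$ and $\sigma\mapsto\bar\sigma$ from $V$ to $\mathcal N_r$ are linearly homotopic. The claim follows.

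*Step 2: a suitable class.* Fix $x_0\in M$ and let $X=\{\sigma\in O_k:x_0\in\operatorname{supp}\sigma\}$. This is a connected, properly embedded submanifold of codimension $n$. We claim that its dual class $\xi\in H^n(O_k)$ comes from $P_k$.

Collapse the complement of a small ball about $x_0$ to the base point of $S^n$, and let $z$ be the image of $x_0$. This induces a map $P_k\to SP^\infty(S^n)$. By the Dold–Thom theorem, $SP^\infty(S^n)$ is a $K(\mathbb Z,n)$ whose fundamental class restricts to the generator on $S^n$. Since $SP^\infty(S^n\setminus\{z\})$ is contractible, this class lifts to a relative class. Its pullback to $H^n(O_k,O_k\setminus X)$ is nonzero on the normal disc obtained by moving one atom near $x_0$ and fixing the others in the collapsed region. So it is the Thom class of $X$.

*Step 3: induction.* The case $k=0$ is (a). If $o_{k-1}\in\mathcal I_{k-1}$, then $\xi\smile\delta o_{k-1}\in\mathcal I_k$ by (b) and Steps 1 and 2.

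Let $U=\{\sigma\in O_{k-1}:x_0\notin\operatorname{supp}\sigma\}$. The map $(t,\sigma)\mapsto t\delta_{x_0}+\sigma$ identifies $[0,\infty)\times U$ with the open subset $X\cup U$ of $X\cup O_{k-1}$. By naturality of $\delta$, the restriction of $\delta o_{k-1}$ to $X=(0,\infty)\times U$ is the top-degree generator of $H_c^*(X)$. Since $\xi$ is dual to $X$, we get $\xi\smile\delta o_{k-1}=o_k$. ∎

If $n\le5$, then $Z_k=O_k$, and Proposition 6 contradicts (c). This proves Theorem A for $n=3,4,5$.

## 5. Dimensions $n\ge6$

Suppose first that $a\le c_nS_g$ everywhere. By the solution of the Yamabe problem (Trudinger, Aubin, Schoen; see [LP]), there is $u>0$ with $\Delta_gu+c_nS_gu=u^{p-1}$ and $\int u^p\le A$. If $a\equiv c_nS_g$ and $\omega=0$, this contradicts (H). Otherwise $\max_{s\ge0}I(su)<\beta$, which contradicts (4).

So $a(x_0)>c_nS_g(x_0)$ at some point $x_0$. Choose $K_0$ with
$$S_g(x_0)<n(n-1)K_0<a(x_0)/c_n.$$
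Druet's theorem [D] states that domains in a small enough ball about $x_0$ satisfy the isoperimetric inequality of the simply connected space form of curvature $K_0$. Schwarz symmetrization and the conformally invariant Sobolev inequality of that space then give
$$A^{2/n}\|\psi\|_p^2\le\|\nabla\psi\|_2^2+c_nn(n-1)K_0\|\psi\|_2^2$$
for $\psi$ supported in the ball. Hence there are $b>0$ and a small ball $D$ about $x_0$ such that
$$
\|\psi\|^2\ge A^{2/n}\|\psi\|_p^2+3b\|\psi\|_2^2\qquad\text{for all }\psi\in H_0^1(D).\tag{9}
$$

### A cycle of configurations

Fix $k=2^m$ so large that (c) holds. Let $E\to O_k$ be the vector bundle whose fibre at $\sigma$ is the space of maps $\operatorname{supp}\sigma\to\mathbb R^{n-1}$ modulo constants. It has rank $(n-1)(k-1)$. Let $e$ be its top Stiefel–Whitney class. The map $F$ defines a section of $E$ with zero set $Z_k$, so $e$ vanishes on $O_k\setminus Z_k$.

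We use the binary-tree construction familiar from Gromov's waist theorem [G]. Identify $D$ with $\mathbb R^n$. Choose a vector $\xi_w\in S^{n-1}$ for each of the $k-1$ words $w$ of length less than $m$ in the letters $\pm1$. Form the $k$ points
$$
x_{\epsilon_1\dots\epsilon_m}=\sum_{l=1}^m10^{-l}\epsilon_l\,\xi_{\epsilon_1\dots\epsilon_{l-1}}.
$$
These points are distinct, and their mutual distances determine the tree. The vector $\xi_w$ is a fixed multiple of the difference of the averages over the two branches at $w$. So the resulting measures $\sum\delta_{x_\epsilon}$ form a compact submanifold $K\subset O_k$, contained in $P_k$. It is the quotient of $(S^{n-1})^{k-1}$ by the free action of the automorphism group of the tree, which has order $2^{k-1}$.

The projection $\mathrm{pr}:\mathbb R^n\to\mathbb R^{n-1}$ defines a section of $E|_K$. On the cover, this section is $(\mathrm{pr}\,\xi_w)_w$ up to a linear isomorphism. It has $2^{k-1}$ transverse zeros there, hence exactly one on $K$. Thus $\langle e,[K]\rangle=1$.

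Let $y\in H^*(O_k,O_k\setminus K)$ be the Thom class of $K$, viewed also in $H_c^*(O_k)$. Then $y\smile e\ne0$. So $y$ does not come from $H_c^*(O_k\setminus Z_k)$, and by exactness
$$
y|_{Z_k}\ne0\quad\text{in }H_c^*(Z_k).\tag{10}
$$
It remains to show that $y\in\mathcal I_k$.

### The energy barrier

Choose $\ell>0$ such that, for every configuration in $K$, the balls of radius $3\ell$ about its atoms are disjoint and lie in $D$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $[0,\ell]$ and to $\pi/2$ on $[2\ell,\infty)$. Put $\eta_z=\cos\vartheta(d_z)$.

**Lemma 7.** *Let $u_j\in H^1$ and $\sigma_j\in K$. Suppose that $\nu(u_j)$ and $\sigma_j$ converge to the same limit, and that $\int\eta_z^p|u_j|^p=A$ for every atom $z$ of $\sigma_j$. Then $I(u_j)\ge k\beta$ for large $j$.*

*Proof.* Since $I(u)\ge I(|u|)$, we may assume $u_j\ge0$. We drop the index $j$. Let $\eta_1,\dots,\eta_k$ be the cutoffs at the atoms, and let $\eta_0=(1-\sum_{i\ge1}\eta_i^2)^{1/2}$. The hypothesis gives
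$$\|u\|_2\to0,\qquad\int_{\{\eta_0>0\}}u^p\to0.$$

For a fixed $T>0$, write $u=u_T+u^T$ with $u_T=\min(u,T)$. Then $\|u_T\|_p\to0$, so by the Sobolev inequality
$$
T^p\,|\{u>T\}|\le\|u_T\|_p^p=o(1)\|u_T\|^2.\tag{11}
$$

*Step 1: the upper part.* Since $\vartheta'=0$ wherever $\vartheta=0$, we have $\sum_{i\ge0}|\nabla\eta_i|^2\le b+C\eta_0^2$. Since $|\{u>T\}|\to0$, we also have $\|\eta_0u^T\|_2=o(1)\|\eta_0u^T\|$. Insert these facts and (9) in the identity
$$\|u^T\|^2=\sum_{i\ge0}\|\eta_iu^T\|^2-\int\sum_{i\ge0}|\nabla\eta_i|^2(u^T)^2.$$
For large $j$ we obtain
$$
\|u^T\|^2\ge A^{2/n}\sum_{i\ge1}\|\eta_iu^T\|_p^2+\tfrac12\|\eta_0u^T\|^2+2b\|u^T\|_2^2.
$$

Because $p\le3$, there is $C_1=C_1(n)$ with
$$u^p\le(u^T)^p+C_1T^{p-2}(u^T)^2+C_1u_T^p.$$
Also $A^{2/n}s^{2/p}\ge\min(s,A)$ for $s\ge0$. The constraints $\int\eta_i^pu^p=A$ therefore give
$$
A^{2/n}\sum_{i\ge1}\|\eta_iu^T\|_p^2\ge kA-C_1T^{p-2}\|u^T\|_2^2-C_1\|u_T\|_p^p.
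$$
Finally, the cross term in $\|u\|^2$ satisfies
$$2\int au_Tu^T\ge-b\|u^T\|_2^2-CT^2|\{u>T\}|.$$
Put $\mathcal D=\|u\|^2-kA$. Using (11), we conclude that for every fixed $T>0$,
$$
\mathcal D\ge(1-o(1))\|u_T\|^2+\tfrac12\|\eta_0u^T\|^2+(b-C_1T^{p-2})\|u^T\|_2^2.\tag{12}
$$

*Step 2: a low level.* Fix $T$ with $C_1T^{p-2}\le b/2$. Then (12) gives $\mathcal D\ge0$ and
$$
\|u_T\|^2\le(1+o(1))\mathcal D,\qquad\|\eta_0u^T\|^2+\|u\|_2^2\le C\mathcal D.\tag{13}
$$
Since $1-\sum_{i\ge1}\eta_i^p\le\frac p2\eta_0^2$, Hölder's inequality yields
$$
\int u^p-kA\le C\|u_T\|_p^p+C\|\eta_0u^T\|_p^2\Big(\int_{\{\eta_0>0\}}u^p\Big)^{2/n}=o(1)\mathcal D.\tag{14}
$$

*Step 3: a high level, and the gauge term.* Fix $T'>\max(1,T)$. Apply (12) at level $T'$, and use (13) and $p-2\le1$. For large $j$ this gives $\|u_{T'}\|^2\le CT'\mathcal D$, with $C$ independent of $T'$. Now take $v=u_{T'}/(qT')$ in (3). By (11) and (13),
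$$
\Psi(u)\le\frac C{T'^2}\|u_{T'}\|^2+\|u_T\|_2^2+T'^2|\{u>T\}|\le\Big(\frac C{T'}+\frac1{t_*}+o(1)\Big)\mathcal D.
$$
Together with (14), this gives
$$
I(u)-k\beta\ge\frac12\Big(1-\frac{\omega^2}{t_*}-\frac{C\omega^2}{T'}-o(1)\Big)\mathcal D.
$$
The right side is nonnegative if $T'$, and then $j$, is large. ∎

### End of the proof of Theorem A

The manifold $O_k$ is an absolute neighbourhood retract, and it is locally closed in $\mathcal M$. So there is a retraction $\varrho$ of a neighbourhood of $O_k$ onto $O_k$. On the closure of a small open neighbourhood $\mathcal U$ of $K$ in $\mathcal M$, define
$$
\Pi(\mathsf m)=\sum_{z\in\operatorname{supp}\varrho(\mathsf m)}\Big(\int\eta_z^p\,d\mathsf m\Big)\delta_z .
$$
If $\mathcal U$ is small enough, then $\overline{\mathcal U}\cap Y_k\subset O_k$, the map $\Pi:\overline{\mathcal U}\to O_k$ is continuous, and $\Pi$ is the identity on $\overline{\mathcal U}\cap Y_k$. The set $\Sigma=\Pi^{-1}(K)$ is closed in $\mathcal M$, and $\Sigma\cap Y_k=K$.

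A sequence in $\Sigma$ whose distance to $P_k$ tends to zero has a subsequence converging to a point of $K$, and its images under $\Pi$ have the same limit. By this and Lemma 7, there is $r>0$ such that
$$
\Sigma\cap\mathcal N_{2r}\subset\mathcal U,\qquad I(u)\ge k\beta\ \text{ whenever }\nu(u)\in\Sigma\cap\mathcal N_{2r}.
$$
By the first property and excision, $\Pi^*y$ defines a class $\tilde y\in H^*(\mathcal N_{2r},\mathcal N_{2r}\setminus\Sigma)$. By the second, we may take $\zeta=\nu^*\tilde y$ in Lemma 5. Thus $(\nu\circ f_\mu|_V)^*\tilde y\in\mathcal I_k$.

To identify this class, put $h_s(\sigma)=(1-s)\nu(f_\mu(\sigma))+s\sigma$ for $\sigma\in\overline V$ and $s\in[0,1]$. By (8), $h_s(\sigma)\in\mathcal N_r$. Moreover, $h_s(\sigma)$ is within $\kappa$ of
$$\sigma_s=\sum_i\big((1-s)t_i^p+st_i\big)\delta_{x_i},$$
which lies in a fixed compact subset of $Y_k$.

Fix $\tau$, and then take $\kappa$ small. Since $\Sigma$ is closed and $\Sigma\cap Y_k=K$, the condition $h_s(\sigma)\in\Sigma$ forces $\sigma_s$ to be so close to $K$ that its atoms are $\ell$-separated and its weights are within $\tau/2$ of $1$. Then also $|t_i-1|\le\tau/2$. For small $\mu$, all such $\sigma$ lie in a compact subset of $V$.

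Hence $h_0^*\tilde y=h_1^*\tilde y=y$ in $H_c^*(V)$, and so $y\in\mathcal I_k$. By (10), this contradicts (c). Theorem A is proved. ∎

## 6. Proof of Theorem B

Now $n=3$, $p=6$ and $a>0$. We no longer assume (H).

### The Green function

Hadamard's construction in odd dimensions [Ha] gives, near the diagonal,
$$
G_t(x,y)=\frac{U_t(x,y)}{4\pi d(x,y)}+H_t(x,y),\qquad U_t=1+O(d^2),\tag{15}
$$
with $U$ and $H$ smooth in $(t,x,y)$. Here $U$ is a Borel sum of Hadamard's series in powers of $d^2$. Thus $m_t(x)=H_t(x,x)$, and $\mathcal F$ is smooth in $(t,x,\Lambda)$.

The symmetry of $G_t$ gives
$$U_t(x,y)-U_t(y,x)=4\pi d(x,y)\big(H_t(y,x)-H_t(x,y)\big).$$
The Euclidean norm is not a quotient of polynomials, so both differences vanish to infinite order on the diagonal. In particular,
$$
\nabla m_t(x)=2\nabla_yH_t(x,y)|_{y=x}.\tag{16}
$$

For analytic data, Hadamard's series converges near the diagonal, locally uniformly in complex $t$, and $U_t/(4\pi d)$ is an exact local fundamental solution. Then $U_t$ is symmetric by the preceding argument. For complex $t$ near $(-\infty,t_*)$, the function $H$ is therefore annihilated by the analytic elliptic operator $L_x+L_y-2t-\partial_t\partial_{\bar t}$. The same holds for $G$ off the diagonal. So $\mathcal F$ is real-analytic in this case.

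### Proof of part 1

The resolvent identity gives
$$
\partial_t\mathcal F_t(x,\Lambda)=\int\Big(\sum_i\Lambda_iG_t(x_i,\cdot)\Big)^2>0.
$$
For each $k$, the set $\{\mathcal F=0\}$ is therefore a smooth hypersurface in $(t,x,\Lambda)$-space. By homogeneity in $\Lambda$, all critical points of $\mathcal F_t$ lie on it. They are exactly the critical points of the coordinate $t$ restricted to this hypersurface. The critical values of a $C^\infty$ real function form a set of Hausdorff dimension zero [F, 3.4.3]. Hence $\dim_H\mathcal R=0$.

At a critical point,
$$
m_t(x_i)\Lambda_i+\sum_{j\ne i}G_t(x_i,x_j)\Lambda_j=0\qquad\text{for all }i,\tag{17}
$$
so $m_t(x_i)\le0$. Let $\phi_1>0$ be the $L^2$-normalized first eigenfunction of $L$. Then
$$\partial_tm_t(x)=\|G_t(x,\cdot)\|_2^2\ge\frac{\phi_1(x)^2}{(t_*-t)^2}.$$
So $m_t\to+\infty$ uniformly as $t\uparrow t_*$, and $\mathcal R\subset[0,t_1]$ for some $t_1<t_*$.

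On $[0,t_1]$ we have $|m_t|\le C$ and $G_t\ge1/(Cd)$. So (17) gives $\Lambda_j/\Lambda_i\le Cd(x_i,x_j)$ for all $i\ne j$. Consequently the $\Lambda_i$ are comparable, the points are uniformly separated, and $k$ is bounded. The critical triples $(t,x,\Lambda)$ with $t\in[0,t_1]$ and $|\Lambda|=1$ thus form a compact set, and $\mathcal R$ is compact.

A real-analytic function takes finitely many values on a compact set of critical points [SS]. So $\mathcal R$ is finite for analytic data. ∎

### Proof of part 2

Since $0\le v\le1/q$, elliptic regularity reduces the claim to an $L^\infty$ bound on $u$. Suppose that $(u_\alpha,v_\alpha)$ are positive solutions with $|\omega_\alpha|<\omega_a$, $\omega_\alpha^2\to t$ and $\max u_\alpha\to\infty$. It suffices to prove that $t\in\mathcal R$.

We use the following facts from [DH, Section 5 and Lemmas 6.1, 6.2], which are proved there without (2). After passing to a subsequence, there are finitely many points $x_{i,\alpha}\to x_i$ with distinct limits, and scales $\mu_{i,\alpha}\to0$, such that:

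* $\mu_{i,\alpha}^{1/2}u_\alpha(\exp_{x_{i,\alpha}}(\mu_{i,\alpha}y))\to(1+|y|^2/3)^{-1/2}$ locally uniformly;
* on a ball of fixed radius about $x_{i,\alpha}$, with $r=d(x_{i,\alpha},\cdot)$,
$$u_\alpha+r|\nabla u_\alpha|\le C\mu_{i,\alpha}^{1/2}r^{-1};\tag{18}$$
* $u_\alpha$ is locally bounded away from the $x_i$ and bounded in $H^1$, and $v_\alpha\to0$ uniformly.

By the second equation of (1), $v_\alpha$ is bounded in $W^{2,3}$. So $h_\alpha=a-\omega_\alpha^2(1-qv_\alpha)^2$ is bounded in $W^{1,4}$ and converges uniformly to $a-t$.

Put $\mu_\alpha=\max_i\mu_{i,\alpha}$ and $w_\alpha=\mu_\alpha^{-1/2}u_\alpha$. Then
$$\Delta_gw_\alpha+h_\alpha w_\alpha=\mu_\alpha^2w_\alpha^5.$$
By the facts above, Harnack's inequality and elliptic estimates, a subsequence of $w_\alpha$ converges to some $\mathcal G\ge0$, in $L^1$ and in $C^1_{\rm loc}$ away from the $x_i$. The limit satisfies
$$
(L-t)\mathcal G=\sum_i\Lambda_i\delta_{x_i},\qquad\Lambda_i=4\pi\sqrt3\,\lim(\mu_{i,\alpha}/\mu_\alpha)^{1/2}.
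$$
Discard the indices with $\Lambda_i=0$; at least one index remains. Testing with $\phi_1$ gives $t<t_*$. Hence $\mathcal G=\sum\Lambda_iG_t(x_i,\cdot)$.

Fix $i$. By (15), in normal coordinates $y$ at $x_i$, with $r=|y|$,
$$
\mathcal G=\frac{\Lambda_i}{4\pi r}+b_0+b_1\cdot y+\frac{Q(y)}r+O(r^2).\tag{19}
$$
Here $Q$ is a quadratic form, and the gradient of the remainder is $O(r)$. By (15) and (16),
$$
\partial_{\Lambda_i}\mathcal F_t=2b_0,\qquad\nabla_{x_i}\mathcal F_t=2\Lambda_ib_1.
$$
We show that $b_0=0$ and $b_1=0$.

*The Pohozaev identity.* Let $X$ be a vector field and $\phi=\operatorname{div}X$. Dropping the index $\alpha$, put
$$
\mathcal P=(Xw)\nabla w-\tfrac12|\nabla w|^2X+\tfrac16\phi w\nabla w-\tfrac1{12}w^2\nabla\phi-\tfrac12hw^2X+\tfrac16\mu^2w^6X.
$$
The equation for $w$ gives
$$
\operatorname{div}\mathcal P=\big(\tfrac12\mathcal L_Xg-\tfrac13\phi g\big)(\nabla w,\nabla w)+\big(\tfrac1{12}\Delta_g\phi-\tfrac13h\phi-\tfrac12Xh\big)w^2.
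$$

We use two kinds of fields, in normal coordinates at $x_{i,\alpha}$ with converging frames. The first is the dilation $X=y^j\partial_j$. The second is a corrected translation: for $e\in\mathbb R^3$,
$$
X^j=e^j-\tfrac14(c_{jlm}+c_{jml}-c_{lmj})y^ly^m,\qquad c_{jlm}=e^s\partial_s\partial_mg_{jl}(0).
$$
The quadratic term is chosen so that $\mathcal L_Xg=O(r^2)$. For both kinds, $\frac12\mathcal L_Xg-\frac13\phi g=O(r^2)$. So (18) gives
$$|\operatorname{div}\mathcal P|\le C(1+|\nabla h_\alpha|)r^{-2}.$$
By Hölder's inequality, the flux of $\mathcal P$ through the geodesic sphere of radius $r$ is $O(r^{1/4})$, uniformly in $\alpha$. Letting $\alpha\to\infty$, the same bound holds at $x_i$ with $w=\mathcal G$, $h=a-t$ and $\mu=0$. We now compute this flux from (19).

*Dilation.* The normal component of $\mathcal P$ is
$$
\tfrac r2(\partial_r\mathcal G)^2+\tfrac12\mathcal G\,\partial_r\mathcal G+O(r^{-1})=-\frac{\Lambda_ib_0}{8\pi r^2}+O(r^{-1}).
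$$
The flux tends to $-\Lambda_ib_0/2$ as $r\to0$. Hence $b_0=0$.

*Translation.* Replace $g$ by its second-order Taylor polynomial, replace $h$ by $h(x_i)$, and drop the remainder in (19). This changes the flux by $O(r)$. Apart from the term $b_1\cdot y$, the functions $g_{jl}$, $X^j$, $h$ and $\mathcal G$ are now even in $y$. Even data produce an odd flux density, which integrates to zero. With $\hat y=y/r$, the terms containing $b_1$ contribute
$$
-\frac{\Lambda_i}{4\pi r^2}\Big[(e\cdot\hat y)(b_1\cdot\hat y)+e\cdot b_1-(b_1\cdot\hat y)(e\cdot\hat y)\Big]+O(r^{-1}).
$$
So the flux tends to $-\Lambda_i\,e\cdot b_1$. Since $e$ is arbitrary, $b_1=0$.

Thus $(x,\Lambda)$ is a critical point of $\mathcal F_t$, and $t\in\mathcal R$. ∎
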